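# Solving Dyson-Schwinger equations in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of Dyson-Schwinger equations are limited by the loop integrals of the vertex equations. The framework *CrasyDSE* of Huber and Mitter, like present-day vertex calculations, performs a separate quadrature at every external grid point. With $N$ points per variable this takes $N^6$ operations for a three-point function and $N^{10}$ for a four-point function. We prove that, for Green functions with any fixed number of derivatives, the same order of accuracy is reached with $N^{3+\eta}$ and $N^{6+\eta}$ operations for every $\eta>0$. In general the cost is almost linear in the number of unknowns, and this exponent is optimal. The result covers arbitrary tensor structures, massless propagators, fully dressed one-loop diagrams and the two-loop diagrams of the equations, including non-planar ones. Under a local spectral condition the nonlinear system can be solved at the same cost. We also give a simpler $N^4\log N$ algorithm for triangles with one bare vertex, which allows sharp cutoffs.

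**ALGORITHM SUMMARY**

*Nature of problem:* Evaluation and solution of truncated Dyson-Schwinger equations with full momentum dependence.

*Solution method:* Sparse multilevel expansion of the integrand, filtering along the loop momentum, nested iteration.

*Unusual features:* Green functions are stored as tensors, so no Gram determinants are inverted.

*Running time:* $O(M^{1+\eta})$ for $M$ unknowns. All costs are proven operation counts. No implementation is reported.

## 1. Introduction

Dyson-Schwinger equations (DSEs) give access to the Green functions of a field theory beyond perturbation theory. They have to be truncated, and improving a truncation usually means calculating vertices that were modeled before. The size of the numerical problem then grows quickly: a three-point function depends on three variables and a four-point function on six.

Huber and Mitter developed *CrasyDSE* [1] for such systems. It interpolates the dressing functions, integrates each diagram at each external point, and solves the equations by fixed point iteration or Newton's method. They identify the integration as the dominant cost. Their framework was later used for the four-gluon vertex [2] and for the coupled propagators and vertices of Yang-Mills theory [3], and this way of integrating is still the standard [4]. For example, a 2026 calculation of the vertex of three-dimensional QED uses linear interpolation, $33^3$ external points and $16^3$ integration nodes. One iteration takes 1.7 hours on 561 cores [5].

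Faster methods exist in special situations. Loops made only of propagators are convolutions and can be Fourier transformed, see, e.g., [6]. Tensor trains compress vertices efficiently when their ranks are small [7], but these ranks are found empirically. We know of no method for general dressed vertices with a proven error bound and an almost linear cost. Here we construct one, and we prove that no choice of separate deterministic quadratures can match it.

Several ingredients are known. Dropping products of small corrections is Smolyak's idea [8]. It gives optimal methods for linear Fredholm equations [9], and Nobile, Tempone and Wolfers formulated it for general multilinear problems [10]. Their analysis assumes that the work for a term is bounded by a product of the works for its factors. For a loop integral this is the main difficulty, since the finest factor sets the resolution of both the external and the loop variables. We remove it by a filter related to the multilevel integration of Brandt and Lubrecht [11], arranged to preserve Euclidean covariance. Momentum scales are separated in the manner of Hepp [12]. The solver combines nested iteration [13] with polynomial acceleration [14].

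Section 2 describes the strategy and section 3 states the problem and the main result. Section 4 contains the algorithm and its analysis. Sections 5 and 6 treat the two theories used as examples in [1], and section 7 gives a summary. Three appendices contain the remaining proofs.

## 2. Strategy for solving Dyson-Schwinger equations

Consider a triangle diagram whose factors have $s$ derivatives. A grid with $N$ points per variable represents them with an error of order $N^{-s}$. We aim at the same accuracy for the diagram and proceed in three steps.

1. Write each factor as a sum of corrections of increasing resolution. A correction of resolution $N_1$ has a size of about $N_1^{-s}$.
2. Multiply out. If $N_1\ge N_2$ are the two highest resolutions in a term, the term is negligible unless $N_1N_2\lesssim N$.
3. In each remaining term, smooth the finest factor along the loop momentum down to resolution $N_2$. The other factors cannot detect the difference.

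A term then needs $N_1^3$ external points and $N_2^3$ integration nodes, and $(N_1N_2)^3\lesssim N^3$. In section 4 we turn this count into a proof.

## 3. Formulation of the numerical problem

We work in four Euclidean dimensions and take the ultraviolet cutoff as the unit of momentum. Let $\epsilon\le1/2$ be an infrared cutoff or a mass, and put
$$L=\log_2(1/\epsilon),\qquad \langle k\rangle=(k^2+\epsilon^2)^{1/2}.$$
The integer $s\ge1$ is the order of smoothness. The integer $n\ge3$ is the largest number of legs of a dressed Green function, whether calculated or modeled.

Constants, including those implied by $O$ and $\asymp$, may depend on $s$, $\eta$, the diagram and the constants in the assumptions. They do not depend on $N$ or $\epsilon$. Real arithmetic, elementary functions and table accesses have unit cost.

A Green function is a tensor-valued function of $P=(p_1,\dots,p_m)\in(\mathbb R^4)^m$. It is *covariant*: $V(gP)=\rho(g)V(P)$ for a finite-dimensional unitary representation $\rho$ of $\mathrm{Spin}(4)$. The number of its kinematic variables is
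$$D_m=\sum_{i=1}^m\min(i,4)=1,3,6,10,\dots$$
We write $D=D_{n-1}$. At fixed cutoffs a truncation thus has $M\asymp N^D$ unknowns.

Massless Green functions are smooth only on a logarithmic scale. To express this, we call a nonzero linear combination $\ell(P)=\sum_i c_ip_i$ a *channel*. Each function comes with a finite set $\mathcal L$ of channels that contains the $p_i$.

A *weight* is a positive measurable function $w$ with the following property. For each $\kappa$ there is a $C_\kappa$ such that $w(P)\le C_\kappa w(P')$ whenever all ratios $\langle\ell(P)\rangle/\langle\ell(P')\rangle$ lie in $[1/\kappa,\kappa]$. Sums and products of real powers of the $\langle\ell\rangle$ are examples.

A covariant $C^s$ function supported in a fixed ball is *regular with weight $w$* if, for $0\le j\le s$ and all directions $e_i\in(\mathbb R^4)^m$,
$$|\partial_{e_1}\cdots\partial_{e_j}V(P)|\le C\,w(P)\prod_{i=1}^j\max_{\ell\in\mathcal L}\frac{|\ell(e_i)|}{\langle\ell(P)\rangle}.\tag{1}$$
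In particular, cutoffs must be smooth. A polynomial bare vertex is multiplied by a cutoff that equals one wherever the vertex is needed.

We call $V$ *available* if its value at any $P$ can be obtained with error $O(N^{-s}w(P))$ in $O(1)$ operations. Interpolation of order $s$ with $N$ points per variable and octave provides this. The linear interpolation of [1] has order $s=2$.

For a diagram $I$, let $W$ be the same integral with every factor replaced by its weight and the loop momenta cut off at a fixed scale of order one. This is the usual power-counting bound on $I$.

**Theorem 1.** *Let $I$ have at most $n$ external legs and be either*

*(a) a one-loop diagram, in which any number of vertices may be dressed, or*

*(b) a two-loop diagram of a DSE for an action with cubic and momentum-independent quartic interactions.*

*Suppose that its propagators and vertices are regular and available. For every $\eta>0$ one can construct, in*
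$$O(L^nN^{D+\eta})$$
*operations, a table which returns $I(P)$ with error $O(N^{-s}W(P))$ in $O(1)$ operations, for every $P$ in a fixed ball. Moreover, $W$ is a weight, and $I$ times a smooth cutoff is regular with this weight.*

The exponent $D$ cannot be lowered, and it cannot be reached by treating the external points separately.

**Theorem 2.** *Consider a scalar one-loop diagram with $n$ external legs that contains a vertex $V$ with $n$ legs. Fix the other factors as continuous non-negative functions whose product is not identically zero. Let $V$ range over the regular functions of weight $1$ with fixed constants. There is a $c>0$ such that the following holds for deterministic algorithms with worst-case error below $cN^{-s}$.*

*(a) Tabulating $I$ requires at least $N^D/2$ values of $V$.*

*(b) For each $P$ in an open set, calculating the single number $I(P)$ requires at least $N^d/2$ values of $V$, where $d=\min(n-1,4)$.*

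Separate quadratures on a regular external grid, even adaptive or sparse ones, therefore cost at least of order $N^{D+d}$. Theorem 2 is proved in Appendix A.

## 4. The algorithm

### 4.1 Approximation

Let $S_m$ be the linear space of configurations in which $p_i$ has nonzero components only along the first $\min(i,4)$ axes. Its dimension is $D_m$. Any configuration can be rotated into $S_m$ in $O(1)$ operations.

Fix an integer $r\geq 1$. We say that $f$ has *bandwidth* $B\ge1$ if $|\partial^\alpha f|\le CB^{|\alpha|}$ for $|\alpha|\le r$.

**Lemma 1.** *Let $m\le n-1$ and $t\ge1$, and let all function values be known with error $\delta$.*

*(a) A covariant function of $m$ momenta with bandwidth $B$ can be recovered on a bounded region from $O((tB)^D)$ values. The error is $O(t^{-r}+\delta)$ and each evaluation costs $O(1)$.*

*(b) Let $g(y,u)$ be a covariant function of $m+1$ momenta, with bounded support and bandwidth $B$ in $u$. For $y\in S_m$, the integral $\int d^4u\,g(y,u)$ can be obtained with error $O(t^{-r}+\delta)$ from $O((tB)^D)$ values.*

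*Proof.* (a) Store the function on a Cartesian grid of spacing $1/(tB)$ in $S_m$. To evaluate it, rotate the argument into $S_m$, interpolate locally with degree $r-1$ in each coordinate, and rotate the value back. The interpolation is bounded in the maximum norm and reproduces Taylor polynomials of degree below $r$. Since $\rho$ is unitary, the error bound follows.

(b) Use a composite Gauss rule of order at least $r$ with cells of size $1/(tB)$. If $m\ge3$, there are $4\le D$ integration variables. If $m\le2$, rotations of the 3-4 plane fix $y$. With $\Pi$ the average of $\rho$ over their lifts to $\mathrm{Spin}(4)$,
$$\int d^4u\,g(y,u)=2\pi\,\Pi\int du_1\,du_2\int_0^\infty d\varrho\,\varrho\;g\big(y,(u_1,u_2,\varrho,0)\big).$$
This leaves $3\le D$ variables. ∎

We also need filters that respect covariance. Choose a radial $\varphi\in C_c^\infty(\mathbb R^4)$ with integral one and vanishing moments of orders $1,\dots,r-1$. A linear combination of dilates of a bump function has these properties. For a function of $\mu$ momenta and $\mathbf a\in\mathbb R^\mu$, define
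$$(\Phi_B^{\mathbf a}f)(z)=\int d^4v\,\varphi(v)\,f(z-\mathbf a v/B),\qquad \mathbf av=(a_1v,\dots,a_\mu v).\tag{2}$$
Let $\Phi_B$ be the product of these operators over the $\mu$ coordinate vectors $\mathbf a$.

All these filters preserve covariance and are uniformly bounded in the maximum norm $\|\cdot\|$. For bounded $f$, the function $\Phi_Bf$ has bandwidth $B$. For $r\ge s$, Taylor's formula gives
$$\|\Phi_Bf-f\|\le CB^{-s}\|f\|_{C^s}.\tag{3}$$

### 4.2 Integration

#### 4.2.1 A single momentum scale

Index contractions can be done after the integration, so we consider tensor products. The central problem is
$$T(y)=\int d^4u\,\chi(u)\bigotimes_{i=1}^kf_i(A_iy+\mathbf a_iu).\tag{4}$$
Here $\chi$ is a fixed smooth radial cutoff. The matrices $A_i$ and the vectors $\mathbf a_i$ act on momentum labels and have bounded entries. They may be degenerate.

**Lemma 2.** *Let $T$ and all $f_i$ depend on at most $n-1$ momenta. Let the $f_i$ be covariant and available with weight $1$, with bounded supports and bounded $C^s$ norms. Then $T$ can be made available on any fixed bounded region in $O(N^{D+\eta})$ operations.*

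*Proof.* Fix an integer $J\ge6D/\eta$ and put
$$t=N^{1/J},\qquad r=sJ.$$
Then $t^{-r}=N^{-s}$, so each use of Lemma 1 adds an error $O(N^{-s})$ and multiplies earlier errors by a constant. The number of stages below is independent of $N$. Their total numerical error is therefore $O(N^{-s})$.

*Step 1: levels.* For each factor $f$ define
$$U_j=\Phi_{t^j}\Phi_{t^{j+1}}\cdots\Phi_{t^J}f,\qquad 0\le j\le J.$$
The function $U_j$ has bounded support and bandwidth $t^j$. Telescoping and Eq. (3) give $\|U_j-f\|\le Ct^{-js}$. In particular, the values of $f$ serve as values of $U_J$.

Tabulate $U_j=\Phi_{t^j}U_{j+1}$ for $j=J-1,\dots,0$. Each table has $O(t^{DJ})$ entries. Each entry is an integral over $4\mu$ variables $v$, in which the integrand has bandwidth $t$. Cells of size $t^{-2}$ suffice, which gives $O(t^{8\mu})$ nodes. Since $8\mu\le8(n-1)\le6D$, this step costs $O(t^{D(J+6)})$.

Put $f^{(0)}=U_0$ and $f^{(j)}=U_j-U_{j-1}$. Then $f^{(j)}$ has bandwidth $t^j$, and
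$$\|f^{(j)}\|\le Ct^{-(j-1)s}\quad(j\ge1),\qquad \Big\|f-\sum_{j=0}^Jf^{(j)}\Big\|\le CN^{-s}.\tag{5}$$

*Step 2: truncation.* Insert these sums into Eq. (4), which gives $(J+1)^k$ terms. In a given term let $h$ be the highest level and $l\le h$ the highest level among the other factors, with $l=0$ if there are none. If $h+l\ge J+2$, then $l\geq2$, and Eq. (5) bounds the term by $Ct^{-(h+l-2)s}\le CN^{-s}$. We drop it.

Every remaining term has $h+l\le J+1$ and the form
$$T'(y)=\int d^4u\,F(Ay+\mathbf au)\otimes G(y,u).\tag{6}$$
Here $F$ has bandwidth $t^h$. The function $G$ collects $\chi$ and the other factors and has bandwidth $t^l$. Consequently $T'$ has bandwidth $t^h$.

*Step 3: filtering along the loop momentum.* Define
$$\bar F=\Phi^{\mathbf a}_{t^{l+1}}\Phi^{\mathbf a}_{t^{l+2}}\cdots\Phi^{\mathbf a}_{t^h}F,$$
with $\bar F=F$ if $h=l$. For any bounded $F_0$, a shift of $u$ gives
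$$\int d^4u\,(\Phi^{\mathbf a}_{t^i}F_0)(Ay+\mathbf au)\otimes G(y,u)=\int d^4u\,F_0(Ay+\mathbf au)\otimes\int d^4v\,\varphi(v)\,G(y,u+t^{-i}v).$$
Because the moments of $\varphi$ vanish, the inner integral differs from $G(y,u)$ by $O(t^{(l-i)r})$. The difference has bounded support in $u$, and for $i\ge l+1$ it is $O(N^{-s})$. Removing the filters one at a time shows that replacing $F$ by $\bar F$ changes Eq. (6) by $O(N^{-s})$.

We calculate $\bar F$ by applying the filters from right to left. All intermediate functions have bandwidth $t^h$, so their tables have $O(t^{D(h+1)})$ entries. When the filter of scale $t^i$ is applied, the integrand in Eq. (2) has bandwidth $t$ in $v$. For $i=h$ this follows from the bandwidth of $F$. For $i<h$ it holds because the preceding filter has smoothed the same direction at scale $t^{i+1}$. Each entry thus needs $O(t^8)$ nodes, and this step costs $O(t^{D(J+4)})$.

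*Step 4: coarse quadrature.* With $\bar F$ in place of $F$, the integrand of Eq. (6) is covariant and has bandwidth $t^{l+1}$ in $u$. By Lemma 1, a table for $T'$ needs $O(t^{D(h+1)})$ entries, each obtained from $O(t^{D(l+2)})$ nodes. The cost is
$$O(t^{D(h+l+3)})=O(t^{D(J+4)}).$$

The total is $O(N^{D+6D/J})$. An evaluation of $T$ adds a fixed number of table values. ∎

#### 4.2.2 Many momentum scales

We now prove Theorem 1(a). The argument applies to any one-loop integral of regular factors, provided that the result and each factor depend on at most $n-1$ momenta.

*Sectors.* A *sector* $\sigma$ assigns a power of two $\sigma_\ell$ to each channel, such that some $P$ in the ball under consideration satisfies
$$\sigma_\ell/2\le\langle\ell(P)\rangle\le2\sigma_\ell\qquad\text{for all }\ell.$$
We also use the word for the set of these $P$. Go through the channels in order of increasing scale and keep each one that is linearly independent of its predecessors. This gives a basis $\ell_1,\dots,\ell_m$ and coordinates $z_i=\ell_i(P)/\sigma_{\ell_i}$. The change of coordinates commutes with rotations.

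Every channel $\ell$ is a combination of basis channels whose scales do not exceed $\sigma_\ell$, with coefficients from a fixed finite set. This has two consequences. First, $\ell/\sigma_\ell$ is a combination of the $z_i$ with bounded coefficients. Second, $\sigma_\ell$ is comparable to one of the $m$ basis scales, so there are $O(L^m)$ sectors.

Choose a smooth $\zeta$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}\zeta(2^jx)=1$ for $x>0$. A regular function decomposes as
$$V=\sum_\sigma V_\sigma,\qquad V_\sigma=V\prod_{\ell}\zeta\big(\langle\ell\rangle/\sigma_\ell\big).\tag{7}$$
Let $w_\sigma$ be any value of $w$ in the sector. By Eq. (1) and the first consequence above, $V_\sigma/w_\sigma$ as a function of $z$ satisfies the assumptions on the factors in Lemma 2. The constants are independent of $\sigma$ and $\epsilon$.

*The weight of the diagram.* Let $q$ be the loop momentum. Each channel of each factor is either independent of $q$ or a multiple of $q-x_a(P)$, for finitely many linear combinations $x_a$. As channels of the diagram we take the $p_i$, the nonzero $q$-independent channels, and the nonzero differences $x_a-x_b$.

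Choose a fixed $R\ge1$ such that the integrand vanishes unless $\min_a|q-x_a|\le R$. We define $W(P)$ as the integral of $\prod_iw_i$ over this region.

For each $a$ and each power of two $\lambda\in[\epsilon,R]$, consider the relations
$$\langle q-x_b\rangle\asymp\lambda+\langle x_a-x_b\rangle\qquad\text{for all }b.\tag{8}$$
By the triangle inequality they hold on two kinds of sets.

- They hold where $x_a$ is the point nearest to $q$ and $\langle q-x_a\rangle\asymp\lambda$. These sets cover the integration region and have volume $O(\lambda^4)$.
- They hold where $|q-x_a|\le\lambda$ and $|q-x_b|\ge c\lambda$ for all $b$. For small fixed $c$ these sets have volume $\asymp\lambda^4$. They lie in the integration region and have bounded overlap.

Where Eq. (8) holds, $\prod_iw_i$ is comparable to a single number $\omega_{a,\lambda}(P)$. Up to constants, this number depends on $P$ only through the scales of the channels of the diagram. The two kinds of sets give an upper and a lower bound, so
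$$W(P)\asymp\sum_{a,\lambda}\lambda^4\,\omega_{a,\lambda}(P).\tag{9}$$
In particular, $W$ is a weight.

*Reduction to Lemma 2.* Fix a sector of the external momenta, with coordinates $y$, and insert Eq. (7) for every factor. A product of pieces that is nonzero somewhere over this sector satisfies Eq. (8) there for some pair $(a,\lambda)$. We assign it to one such pair. The pair and the external sector fix all scales of the product up to constant factors. Hence each of the $O(L)$ pairs receives $O(1)$ products.

In such a product substitute $q=x_a(P)+\lambda u$. Then $u$ is bounded on the support, so a cutoff $\chi(u)$ can be inserted. Moreover,
$$q-x_b=\lambda u+(x_a-x_b).$$
By Eq. (8), this channel divided by its scale is a bounded combination of $u$ and $y$. The same holds for the $q$-independent channels. The integral of the product is therefore $\lambda^4\omega_{a,\lambda}$ times an integral of the form (4), where $\omega_{a,\lambda}$ is taken at a fixed point of the external sector.

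Lemma 2 calculates this contribution with error $O(N^{-s}\lambda^4\omega_{a,\lambda})$. By Eq. (9) the errors add up to $O(N^{-s}W)$. Differentiation under the integral sign shows in the same way that the sum of all contributions has $C^s$ norm $O(W)$ in $y$. Every $P$ lies in the interior of some sector, so this proves Eq. (1) for the diagram.

Finally, we store the sum in one table per sector, using Lemma 1(a) with $r=s$, $B=1$ and $t=N$. An evaluation then costs $O(1)$. Lemma 2 has been used $O(L^{m+1})$ times with $m\le n-1$, which proves part (a).

#### 4.2.3 Two-loop diagrams

All two-loop diagrams of a DSE are field derivatives of a single term, in which three propagators connect the bare quartic vertex to a dressed three-point function [15]. Each such diagram thus consists of three chains of propagators and vertices, which run from the bare vertex to a central dressed vertex.

Let the diagram have $n'\le n$ external legs. One is attached to the bare vertex. The others are attached to the central vertex or to the chains, which carry $e_1\le e_2\le e_3$ of them.

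The bare vertex is a constant tensor. Integrate first over the loop formed by chains 1 and 2 and the central vertex, leaving all indices open. The result depends on the total momentum entering these two chains from the bare vertex and on $n'-1-e_3$ external momenta. These are $n'-e_3$ momenta in all.

If $e_3\ge1$, this number is at most $n-1$. If $e_3=0$, the central vertex has $n'+2\le n$ legs, and the same bound holds. By section 4.2.2 the inner loop is regular and can be made available at the stated cost.

The remaining integration is a one-loop integral of this function and the factors of chain 3. A second application of section 4.2.2 completes the proof of Theorem 1. Planarity was not used. ∎

### 4.3 Solving DSEs

In this section the cutoffs are fixed and constants may depend on them. Regular then means covariant, compactly supported and $C^s$.

We collect the loop contributions to all calculated Green functions in $X$ and write the truncated system as $X=\mathcal F(X)$. The map $\mathcal F$ is a finite composition of

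- diagrams as in Theorem 1, with a smooth cutoff on the external momenta,
- smooth covariant pointwise operations, such as inverting a two-point function,
- evaluations of scalar components at renormalization points.

It may contain regular model functions that are known only through their values. We choose units such that $\mathcal F(X)$ vanishes for $|P|\ge2$. We work in the Banach space of continuous covariant functions that vanish for $|P|\ge3$, with the maximum norm.

**Theorem 3.** *Let $X_*$ be a $C^s$ solution near which $\mathcal F$ is defined. Suppose that $1$ lies in the unbounded component of the complement of the spectrum of $K=\mathcal F'(X_*)$. Then there is an iteration which, from a starting table of sufficient fixed accuracy, finds $X_*$ with error $N^{-s}$ in a total of $O(N^{D+\eta})$ operations.*

The condition holds if the spectral radius of $K$ is below one, which is the usual criterion for fixed point iteration. It also holds if $K$ is compact and $1-K$ is invertible, even when fixed point iteration diverges.

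*Proof.* Diagrams are bounded multilinear maps, so $\mathcal F$ is smooth in the maximum norm. By Runge's theorem, polynomials approximate $1/(1-z)$ uniformly on a neighborhood of the spectrum of $K$. The holomorphic functional calculus then gives, for any $\tau>0$, a real polynomial $\mathcal P$ with $\|1-\mathcal P(K)(1-K)\|\le\tau/2$. Define
$$\mathcal G(X)=X-\mathcal P\big(\mathcal F'(X)\big)\,[X-\mathcal F(X)].$$
Then $\mathcal G(X_*)=X_*$ and $\mathcal G'(X_*)=1-\mathcal P(K)(1-K)$. On a small ball around $X_*$ we thus have
$$\|\mathcal G(X)-X_*\|\le\tau\|X-X_*\|.\tag{10}$$

By the product and chain rules, $\mathcal G$ is a finite composition of the same three kinds of operations as $\mathcal F$. No Jacobian matrix is formed. Each operation preserves $C^s$ bounds and availability. By Theorem 1, on a $C^s$-bounded part of the ball, $\mathcal G$ can be evaluated with error $O(N'^{-s})$ in $O(N'^{D+\eta})$ operations for any large $N'$.

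Suppose that we have a table $\tilde X_B$ of spacing $\asymp1/B$ with $\|\tilde X_B-X_*\|\le B^{-s}$. Put
$$Y=\chi_0\,\Phi_B\tilde X_B,$$
where $0\le\chi_0\le1$ is a smooth invariant cutoff equal to one for $|P|\le2$ and zero for $|P|\ge3$. Appendix B shows that, with a suitable storage convention, $Y$ is exactly covariant. It also shows that $Y$ can be evaluated with error $\gamma B^{-s}$ in $O(1)$ operations for any fixed $\gamma>0$.

Write $\Phi_B\tilde X_B=\Phi_BX_*+\Phi_B(\tilde X_B-X_*)$. Equation (3) and the bandwidth of the second term give
$$\|Y-X_*\|\le\kappa B^{-s},\qquad\|Y\|_{C^s}\le C.$$
The constants depend only on $\varphi$, $\chi_0$ and $\|X_*\|_{C^s}$.

Choose $\tau=2^{-s-1}/\kappa$. For $B$ above a fixed $B_0$, Eq. (10) gives $\|\mathcal G(Y)-X_*\|\le(2B)^{-s}/2$. Now tabulate $\mathcal G(Y)$ at resolution $N'=\Gamma B$, using $\gamma=\Gamma^{-s}$. The numerical error is at most $C'(\Gamma B)^{-s}$ with $C'$ independent of $\Gamma$. For a large fixed $\Gamma$ it is below $(2B)^{-s}/2$.

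We have obtained $\tilde X_{2B}$ in $O(B^{D+\eta})$ operations. Starting at $B_0$ and doubling until $B\ge N$ gives a geometric sum of costs, which proves the claim. ∎

## 5. The vertex equation of Yang-Mills theory coupled to a scalar field

The first example of [1] is the DSE of the scalar-gauge field vertex. As in every three-point DSE, each of its triangles has one bare vertex. For such diagrams there is a simpler method. Its exponent is larger than that of Theorem 1, but it needs no auxiliary high-order interpolation and allows a sharp cutoff.

Let $p$ and $k$ be the external momenta at the two dressed vertices, oriented so that the internal lines carry $q$, $q-p$ and $q-k$. After projection onto scalars, the numerator is a polynomial in $q^2$, $q\cdot p$ and $q\cdot k$. Up to coefficients that depend on the external momenta, the diagram is a finite sum of integrals
$$\int_0^\Lambda d\varrho\,\varrho^3\int d\Omega_q\,F(|p|,\varrho,\alpha)\,H(|k|,\varrho,\beta).\tag{11}$$
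Here $\varrho=|q|$, and $\alpha$ and $\beta$ are the angles of $q$ with $p$ and $k$.

This structure underlies the Gegenbauer technique [16]. However, the partial waves of a massless propagator decay slowly for $\varrho\approx|p|$. We therefore use a graded mesh in the angles.

Take a power of two $\nu\ge4$ and levels $j=0,\dots,j_*$. Level $j<j_*$ is the interval $[2^{-j-1}\pi,2^{-j}\pi]$, and the last level is $[0,2^{-j_*}\pi]$. Divide level $j$ into cells of length $h_j=2^{-j}\pi/\nu$. In this section $N\asymp(j_*+1)\nu$ is the total number of cells. Outside the last level, interpolation of order $s$ on this mesh resolves $1/(q-p)^2$ with relative error $O(\nu^{-s})$, uniformly in the radii.

**Theorem 4.** *Fix the three radii. On each cell let $F$ and $H$ be polynomials of degree below $s$ in $\cos\alpha$ and $\cos\beta$, respectively. Then the angular integral in Eq. (11) can be calculated exactly, for all mesh values $\theta\in(0,\pi)$ of the angle between $p$ and $k$, in a total of $O(N\log N)$ operations.*

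*Proof.* We have $d\Omega_q=2\pi\sin^2\alpha\,d\alpha\,d\cos\psi$ and
$$\cos\beta=\cos\alpha\cos\theta+\sin\alpha\sin\theta\cos\psi.$$
Regard $H$ as a function of $z=\cos\beta$ and define the $2\pi$-periodic functions
$$f(\alpha)=\sin\alpha\,F(|\alpha|)\quad(|\alpha|\le\pi),\qquad\Psi(\beta)=\int_{\cos\beta}^1dz\,H(z).$$
Changing variables from $\cos\psi$ to $z$ gives
$$\int d\Omega_q\,FH=\frac{2\pi}{\sin\theta}\int_0^\pi d\alpha\,f(\alpha)\,[\Psi(\theta+\alpha)-\Psi(\theta-\alpha)]=-\frac{2\pi}{\sin\theta}(f*\Psi)(\theta).\tag{12}$$
The two angular integrations have become one periodic convolution. Appendix C evaluates it at all mesh points in $O(N\log\nu)$ operations. ∎

Now take $N$ values each of $|p|$ and $|k|$, and any radial rule with $N$ nodes. The rule may be split at $|p|$ and $|k|$. The whole diagram then costs $O(N^4\log N)$ operations instead of $O(N^6)$.

The angular quadrature error is replaced by the interpolation error of $F$ and $H$. If the latter is at most $\delta$ relative to majorants of $F$ and $H$, the integral changes by at most $2\delta+\delta^2$ times the integral of the product of the majorants.

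## 6. Vertices of Landau gauge Yang-Mills theory

The second example of [1] has ghost and gluon dressing functions that are constants or powers in the infrared and powers of logarithms in the ultraviolet. Such behavior is compatible with the bounds
$$|(x\partial_x)^jZ(x)|\le CZ(x),\qquad j\le s.$$
Under these bounds the gluon propagator, smoothly cut off outside $\epsilon\lesssim|k|\lesssim1$, is regular with weight $Z(\langle k\rangle^2)/\langle k\rangle^2$. The transverse projector does not affect this, since it is homogeneous of degree zero. The ghost propagator is treated in the same way.

Equation (1) also allows vertices with power-like or logarithmic singularities when one leg or all legs become soft. Theorem 1 thus accommodates both scaling and decoupling behavior. Lowering the infrared cutoff increases the cost only by a power of its logarithm.

Table 1 compares the costs for truncations that include the vertices dynamically. The one-loop rows also apply to the fully dressed triangles of the three-loop 3PI equations [3,5].

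| Equation and diagram | Unknowns | Product quadrature | Lower bound for separate quadratures | Theorem 1 |
|---|---|---|---|---|
| three-point, one loop | $N^3$ | $N^6$ | $N^5$ | $N^{3+\eta}$ |
| three-point, two loops | $N^3$ | $N^{10}$ ($N^6$) | – | $N^{3+\eta}$ |
| four-point, one loop | $N^6$ | $N^{10}$ | $N^9$ | $N^{6+\eta}$ |
| four-point, two loops | $N^6$ | $N^{14}$ ($N^{10}$) | – | $N^{6+\eta}$ |

*Table 1: Worst-case costs for accuracy $N^{-s}$ at fixed cutoffs, with $n=3$ in the upper rows and $n=4$ in the lower rows. The values in parentheses apply if the inner loop is tabulated first.*

The error in Theorem 1 is measured against $W$. If contributions cancel, as the quadratic divergences of the gluon equation do, the relative error of the remainder is larger. The bound also refers to tensors. Extracting their coefficients in a nearly degenerate basis can amplify the error, but the algorithm itself never needs this step.

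## 7. Summary and outlook

For Green functions of finite smoothness, the diagrams of a truncated system of DSEs can be evaluated at almost the cost of storing its largest vertex. The exponent drops from 6 to $3+\eta$ for three-point functions and from 10 to $6+\eta$ for four-point functions, and the values 3 and 6 are optimal. Near a solution that satisfies the spectral condition of Theorem 3, the complete iteration has the same cost.

These statements are asymptotic worst-case results in exact arithmetic. The constants in Lemma 2 grow quickly as $\eta\to0$, and we do not know at which grid size the method overtakes existing codes. For analytic Green functions, spectral methods converge faster than any method of fixed order, and the lower bounds do not apply. Theorem 3 assumes that a solution exists, and its polynomial $\mathcal P$ depends on the system.

The algorithm of section 5 is the natural one to implement first, since it replaces only the angular integration. Replacing $N^\eta$ by a power of $\log N$ and extending the analysis to non-zero temperature remain open.

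## Appendix A. Lower bounds

We use the bump function argument of Bakhvalov [17]. The $n-2$ external momenta at $V$ and the loop momentum $q$ are independent, because the diagram has further external legs. Choose a generic configuration at which the product of the other factors is positive.

Near this configuration, the momenta of $V$ are described up to rotations by smooth coordinates in a small cube $Q\subset S_{n-1}$. We put $q$ last, so that it accounts for $d=\min(n-1,4)$ coordinates.

(a) Divide $Q$ into $N^D$ equal cubes and run the algorithm on $V=0$. If it reads fewer than $N^D/2$ values, at least half of the cubes contain no sample. Place a non-negative smooth bump of height $c_1N^{-s}$ in each such cube, and extend the sum invariantly to a function $V_+$.

For a small fixed $c_1$, both $V_+$ and $-V_+$ are admissible. The algorithm returns the same result for them. The integral of $I[V_+]$ over a bounded set of external momenta is at least $c_2N^{-s}$. Hence $I[V_+]\ge c_3N^{-s}$ somewhere, and the error is at least this large for one of the two inputs.

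(b) Fix $P$ near the chosen configuration. As $q$ varies, the arguments of $V$ sweep out a $d$-dimensional slice of $Q$. Repeat the argument with $N^d$ cubes of side $\asymp1/N$ centered on this slice. If half of them contain no sample, their bumps contribute at least $c_4N^{-s}$ to $I(P)$. ∎

## Appendix B. Evaluating a filtered table

For the tables $\tilde X_B$ of section 4.3 we order the momenta before rotating them into $S_m$. The longest comes first. The second and third are in turn those with the largest component orthogonal to their predecessors. The first three diagonal coordinates are chosen non-negative, and we keep one table for each order.

We also project all entries onto the vectors that are invariant under the subgroup of $\mathrm{Spin}(4)$ fixing $S_m$ pointwise. This does not increase the error, because the exact values are invariant. For generic $P$ the rotation into $S_m$ is unique up to this subgroup. Thus $\tilde X_B$ is covariant almost everywhere, and $\Phi_B\tilde X_B$ is exactly covariant.

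If two configurations have the same order and distance $\delta$, their images in $S_m$ have distance $O(\delta)$. Indeed, a rotation by an angle $O(\min(1,\delta/|p_1|))$ aligns their first vectors. It moves every vector by $O(\delta)$, since none is longer than the first. The argument is then repeated in the orthogonal complement.

A cube of side $O(1/B)$ in $(\mathbb R^4)^m$ therefore involves only $O(1)$ cells of the tables. The rotation and its lift can be chosen semialgebraic, and $\rho$ is polynomial. On such a cube, $\tilde X_B$ is thus a semialgebraic function of bounded complexity.

Take a cube that contains the support of the filter centered at the evaluation point. Let $p$ be the polynomial of total degree below $s$ that interpolates $\tilde X_B$ at a fixed unisolvent set of nodes, scaled to the cube. Since $\tilde X_B=X_*+O(B^{-s})$ and $X_*\in C^s$, we have $|\tilde X_B-p|\le CB^{-s}$ on the cube.

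The members of a semialgebraic family of functions of one variable are piecewise monotone, with a uniformly bounded number of pieces [18]. Hence each real component of $\tilde X_B-p$ has total variation $O(B^{-s})$ on every axis-parallel segment in the cube. The same holds after multiplication by the smooth profile of the filter.

The filter reproduces $p$, so
$$\Phi_B\tilde X_B=p+\Phi_B(\tilde X_B-p).$$
In the last term replace the integrations, one at a time, by Riemann sums with $Q_0$ points. The error is $O(B^{-s}/Q_0)$. A fixed $Q_0$, which may depend on $\gamma$ and $\Gamma$, makes it smaller than $\gamma B^{-s}$. ∎

## Appendix C. Convolution on the graded mesh

We adapt Hackbusch's method for locally refined grids [19]. Reflect the mesh to $[-\pi,\pi]$. On each cell, $f$ and $\Psi$ belong to the space $E$ of trigonometric polynomials of degree at most $s$. This space is translation invariant and has fixed dimension.

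Denote restrictions to levels by subscripts. Then
$$f*\Psi=\sum_{j=0}^{j_*}C_j,\qquad C_j=f_j*\Psi_{\ge j}+f_{>j}*\Psi_j.$$
The term $C_j$ vanishes for $|\theta|\ge2^{1-j}\pi$. We treat two ranges of $\theta$ separately.

*Outer range, $|\theta|>2^{-j-2}\pi$.* The mesh angles in this range are multiples of $h_{j+1}$. For such $\theta$, the function $\beta\mapsto f_j(\theta-\beta)$ belongs to $E$ on every cell of the uniform grid $h_{j+1}\mathbb Z$. Thus $\Psi_{\ge j}$ enters only through its integrals against a basis of $E$ on $O(\nu)$ cells. The same holds for $f_{>j}$.

These integrals are accumulated from fine to coarse levels at cost $O(\nu)$ per level. The required values of $C_j$ then follow from a fixed number of discrete convolutions of length $O(\nu)$.

*Inner range, $|\theta|\le2^{-j-2}\pi$.* If $|\alpha|\ge2^{-j-1}\pi$, then $|\theta-\alpha|\ge2^{-j-2}\pi$ on the circle. Hence only levels $j$ and $j+1$ contribute to $C_j$. Their convolution belongs to $E+\theta E$ on each cell of $h_{j+1}\mathbb Z$. Its coefficients again follow from a fixed number of discrete convolutions of length $O(\nu)$.

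Going from coarse to fine levels, we store the running sum $\sum_{i\le j}C_i$ on the inner range of level $j$. Each update costs $O(\nu)$.

At a given mesh angle, one running sum supplies all terms for which the angle lies in the inner range. At most three further terms are nonzero, and these were calculated in the outer range. With fast Fourier transforms the total cost is $O((j_*+1)\nu\log\nu)=O(N\log\nu)$. ∎
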